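\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BSk}{\op{BSk}}
\newcommand{\Mat}{\op{Mat}}
\newcommand{\per}{\op{per}}

\title{Moving cotangent fibers and braid skein algebras of spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D40; Secondary 57K20.}

\begin{document}

\begin{abstract}
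Given a real exact spectral curve $\Sigma\subset T^*C$, Honda, Tian and Yuan
use a curve count to map the wrapped higher-dimensional Heegaard Floer algebra
of $\kappa$ cotangent fibers to the matrix-valued braid skein algebra of
$\Sigma$. We construct such a map by moving the fibers along a braid and
counting branched covers of a strip, for a single unperturbed almost complex
structure. We remove the poles from $C$ and impose a growth condition at them,
and we show that neither amendment can simply be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a closed Riemann surface and let $\phi_1,\dots,\phi_N$ be meromorphic
differentials on $C$, with $\phi_i$ of weight $i$. Denote their set of poles by
$P$ and put $S=C\setminus P$. The equation
\[
p^N+\phi_1p^{N-1}+\dots+\phi_N=0
\]
cuts out a \emph{spectral curve} $\Sigma$. We take $\Sigma$ to be closed in
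$T^*C$, so its punctures are the places where a root becomes infinite.

Gaiotto, Moore and Neitzke \cite{GMN} lift paths from $S$ to $\Sigma$ by means
of spectral networks, and Neitzke and Yan \cite{NY} extend this rule to skeins.
Nho \cite{Nho} and Casals--Nho \cite{CN} recover path lifting from the Floer
theory of $\Sigma$ and one moving cotangent fiber. Ekholm, Longhi, Park and
Shende \cite{ELPS} lift links by counting curves on their conormals. For braids,
the main theorem of Honda, Tian and Yuan \cite[Theorem 1.6]{HTY2} asserts that a
holomorphic curve count defines an algebra map from the wrapped
higher-dimensional Heegaard Floer (HDHF) algebra of $\kappa$ cotangent fibers to
$\Mat(N^\kappa,\BSk_\kappa(\Sigma))$. Our aim is a more elementary proof.

We keep the hypotheses of \cite{HTY2}:

\begin{condition}\label{cond:exact}
$\Sigma$ is smooth, $\pi\colon\Sigma\to C$ is simply ramified, and the Liouville
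form $\Lambda=-p_z\,dz$ satisfies $\op{Re}\Lambda|_\Sigma=df$ for a function $f$.
\end{condition}

We add one at the poles:

\begin{condition}\label{cond:poles}
Let $z$ be a coordinate centered at a pole and let $\psi_1dz,\dots,\psi_Ndz$ be
the roots there. If $\psi_i$ is unbounded and $j\ne i$, then $|z(\psi_i-\psi_j)|$
stays away from $0$ as $z\to0$.
\end{condition}

For $p^2+\phi_2=0$ this says that $\phi_2$ has no simple pole. Conditions of this
kind appear in \cite{Nho,CN}. Both conditions are in force until
Section~\ref{sec:poles}. The main result is the following.

\begin{theorem}\label{thm:main}
If $S\neq S^2$, a holomorphic curve count defines a unital algebra map
\[
\F_{\op{hol}}\colon HW(\sqcup_{i=1}^\kappa T^*_{q_i}S)\to
\Mat(N^\kappa,\BSk_\kappa(\Sigma)).
\]
\end{theorem}

In \cite{HTY2} the corresponding statement for braids is a corollary. We reverse
the order and prove it first, with no wrapped Floer theory.

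\begin{theorem}\label{thm:braid}
The curve count \eqref{eq:count} extends to a unital algebra map
\[
\F\colon\BSk_\kappa(S)\to\Mat(N^\kappa,\BSk_\kappa(\Sigma)).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is not the literal statement of \cite{HTY2}, which has the
closed surface $C$ in place of $S$ and no Condition~\ref{cond:poles}. If
$P=\varnothing$, the two statements agree. If $P\neq\varnothing$ and $C$ has
positive genus, the count of \cite{HTY2} cannot be a unital algebra map
(Proposition~\ref{prop:closed}). For example, let $C$ be a torus, $N=\kappa=1$,
and $\Sigma$ the graph of $d\wp$. The count would send the generators of
$\pi_1C=\Z^2$ to lifts, up to sign, in the free group $\pi_1\Sigma$, and such
lifts never commute. Passing to $S$ is not enough by itself
(Proposition~\ref{prop:incomplete}), although we do not claim that
Condition~\ref{cond:poles} is necessary for every curve. We also do not compare
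our count with the triangle count of \cite{HTY2}.
\end{remark}

The proof in \cite{HTY2} studies covers of quadrilaterals. It requires
Hamiltonian terms, Liouville rescaling, spin structures, and perturbation data
that are consistent over moduli spaces of marked disks. We use none of these.
Our curves cover a fixed strip and are holomorphic for one almost complex
structure, and only the braid is perturbed. Since $\Sigma$ is a complex curve,
Stokes' theorem for $\Lambda$ rules out Floer breaking and confines the curves
for a small crossing to a flat chart. There Cauchy's theorem finds all of them.

The use of $\op{Im}d\Lambda$ to exclude curves is due to Leung \cite{Le} and
Solomon--Verbitsky \cite{SV}. Moving fibers come from \cite{Nho,CN}, and branched
covers of the strip from \cite{Li,CHT}. As in \cite{HTY2}, we rely on the
observation of Ekholm and Shende \cite{ES1} that boundary nodes produce the skein
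relation, and on the general compactness and gluing theorems listed in
Section~\ref{sub:trans}. The wrapped algebra enters only at the end, through the
published isomorphism of \cite{HTY1}. That result uses wrapped Floer theory but
does not involve $\Sigma$.

Sections~\ref{sec:skein} and \ref{sec:J} fix the algebras and the almost complex
structure. Section~\ref{sec:floer} constructs a representation of the braid
group, and Section~\ref{sec:twist} verifies the skein relation and proves the
theorems. Section~\ref{sec:poles}, which the proofs do not use, contains the two
obstructions.

\section{Braid skein algebras}\label{sec:skein}

Let $\widetilde Z\subset\Sigma$ be the ramification points and
$Z=\pi(\widetilde Z)$. Fix $\mathbf q=\{q_1,\dots,q_\kappa\}\subset S\setminus Z$.
A \emph{half twist} $\sigma$ exchanges two points counterclockwise inside a disk
that contains no other point of the configuration. The algebra $\BSk_\kappa(S)$
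of Morton--Samuelson \cite{MoS} is the group algebra over $\Z[\hbar]$ of the
braid group of $(S,\mathbf q)$, modulo
\begin{equation}\label{eq:skein}
\sigma-\sigma^{-1}=\hbar .
\end{equation}
The opposite convention for $\sigma$ replaces $\hbar$ by $-\hbar$ throughout.

A \emph{lift} of a configuration is a choice of one point of $\Sigma$ over each
of its points. Following \cite{HTY2}, $\Mat(N^\kappa,\BSk_\kappa(\Sigma))$
consists of matrices indexed by the lifts of $\mathbf q$. The
$(\mathbf p,\mathbf p')$-entry is a combination of braids in
$\Sigma\setminus\widetilde Z$ from $\mathbf p$ to $\mathbf p'$, modulo isotopy,
\eqref{eq:skein}, and the rule that pushing a strand across $\widetilde Z$
changes the sign. We use the same notation for matrices between two different
configurations. Curve counts are power series, so we complete all these algebras
$\hbar$-adically. A small motion of $\mathbf q$ changes none of them.

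\begin{theorem}[{\cite[Theorem 1.4 and Section 7]{HTY1}, with $c=1$}]\label{thm:HTY}
Let $S$ be a punctured surface or a closed surface of positive genus. Counting
curves with boundary on the fibers and on the zero section, by the braid they
trace on the zero section, gives an algebra isomorphism from
$HW(\sqcup_iT^*_{q_i}S)$ to the uncompleted braid skein algebra of $S$ tensored
with $\Z[[\hbar]]$.
\end{theorem}

We write $\mathcal E\colon HW(\sqcup_iT^*_{q_i}S)\to\BSk_\kappa(S)$ for the
resulting map.

\section{The geometry of $T^*C$}\label{sec:J}

\subsection{Periods}

For an integral $1$-chain $\gamma$ in $\Sigma$ put
$\per(\gamma)=\int_\gamma\Lambda$. Call a finite set
$\mathbf x\subset S\setminus Z$ \emph{good} if no chain with boundary in
$\pi^{-1}(\mathbf x)$ has a positive real period.

\begin{lemma}\label{lem:good}
Almost every $k$-tuple is good.
\end{lemma}

\begin{proof}
Locally in $\mathbf x$ there are countably many relative classes $\gamma$, and
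each $\per(\gamma)$ is holomorphic in $\mathbf x$. If it is nonconstant, it is
real only on a null set. If it is constant, then
$\op{Re}\per(\gamma)=f(\partial\gamma)$ is unchanged when the points move along
arbitrary paths in $S\setminus Z$. Bring them all to one point and average over
the monodromy of $\pi$. The monodromy is transitive on the sheets of each
component of $\Sigma$, and $\partial\gamma$ has degree $0$ on each component.
Hence $f(\partial\gamma)=0$.
\end{proof}

We assume from now on that $\mathbf q$ is good.

\subsection{The almost complex structure}\label{sub:J}

Let $X=T^*C$ with its complex structure $I$, and let $\Omega=d\Lambda$ and
$\omega=\op{Re}\Omega$. Write $z=x+iy$ and $p_z=p_x-ip_y$. The \emph{flat
structure} is the one with holomorphic coordinates
\[
w=(w_1,w_2)=(x+ip_x,\;y+ip_y).
\]
It is $\omega$-compatible and anticommutes with $I$. The form
$\op{Im}\Omega=-\op{Im}(dw_1\wedge dw_2)$ vanishes on its complex lines.

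Call $J$ \emph{adapted} if on each tangent space it is the flat structure for
some $I$-linear coordinates in which $\Omega=dz\wedge dp_z$. Via
$\omega(\cdot,J\cdot)$, adapted structures correspond to $I$-Hermitian metrics in
which $\Omega$ has its flat norm. They can therefore be patched, by a partition
of unity followed by rescaling. The Sasaki structure of a conformal metric on $C$
is adapted, as one sees in a holomorphic coordinate in which the Christoffel
symbols vanish at a given point.

Let $S_0\supset\mathbf q$ be the complement of small closed disks around $P$. If
$\kappa\geq2$, pick a generic, hence good, set
$\mathbf x_0=\{x_0,x_3,\dots,x_\kappa\}\subset S_0$ and a closed coordinate disk
$D\subset S_0\setminus Z$ centered at $x_0$ that misses the other points. Over $D$
the sheets are graphs $\psi_jdz$. After rotating $z$ and shrinking $D$,
\begin{equation}\label{eq:direction}
\op{Im}(\psi_i-\psi_j)\neq0\quad\text{on $D$, for all } i\neq j.
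\end{equation}
Choose a conformal metric near $\overline S_0$ so large that $|p|<1$ on
$\pi^{-1}(\overline S_0)$. After rescaling $z$ we may take it to be $|dz|$ on $D$.
Fix any $\ell>0$ and set
$E_0=2\kappa\max_{\pi^{-1}(\overline S_0)}|f|+2\ell$.

Each end of $\Sigma$ is the graph of an unbounded root $\psi\,dz$ over a half
cylinder $\{r\ge r_0\}$, where $r=\op{Re}\zeta$ and $z=e^{-\zeta}$. We take $r_0$
so large that the ends lie over $C\setminus\overline S_0$. By
Condition~\ref{cond:poles} there is $c\in(0,\frac12)$ for which the maps
\[
(\zeta,\xi)\mapsto \psi\,dz+\xi\,d\zeta,\qquad |\xi|\le c,
\]
are disjoint holomorphic symplectic embeddings that meet $\Sigma$ only in
$\{\xi=0\}$. Choose an integer $m$ with $m\pi c^2/2>E_0$, and call the parts
$r_0\le r\le r_0+m$ of their images the \emph{tubes}. Let $\Sigma_0$ be $\Sigma$
minus the sets $\{r\geq r_0+m+1\}$.

Extend the metric to $C$ so that $|p|<1$ on $\overline\Sigma_0$ and on the tubes.
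We fix an adapted $J$ that is flat in the coordinates $(\zeta,\xi)$ on the tubes
and is the Sasaki structure on $\{|p|\ge1\}\cup T^*D$. It will never be perturbed.

\section{Floer theory for moving fibers}\label{sec:floer}

\subsection{Moduli spaces}

Let $B=\R_s\times[0,1]_t$. A smooth braid
$b=(b_1,\dots,b_\kappa)\colon\R\to S_0^\kappa$ is \emph{admissible} if it is
constant and good near $s=\pm\infty$, its speeds $|\dot b_i|$ are less than $1$,
and the total length $|b|$ of its strands is less than $\ell$.

\begin{definition}
A \emph{curve over $b$} is a $\kappa$-fold cover $\rho\colon F\to B$, branched at
$l<\infty$ interior points counted with multiplicity, together with a
$J$-holomorphic map $u\colon F\to X$ such that:
\begin{enumerate}
\item the arcs over $t=1$, called \emph{top arcs}, are labeled $1,\dots,\kappa$,
and $u(s,1)\in T^*_{b_i(s)}C$ on the $i$th;
\item $u$ maps the arcs over $t=0$, called \emph{bottom arcs}, into $\Sigma_0$;
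\item as $s\to\pm\infty$, $u$ converges to a lift of $b(\pm\infty)$.
\end{enumerate}
We write $\gamma_u$ for the image of the bottom arcs and
$E(u)=\int_Fu^*\omega$ for the area.
\end{definition}

\begin{lemma}\label{lem:apriori}
Every curve over an admissible braid satisfies:
\begin{enumerate}
\item $|p|\le2$ on $u(F)$;
\item $|E(u)-\per(\gamma_u)|\le2|b|$;
\item $E(u)\le E_0$, and $\gamma_u$ stays in a fixed compact subset of $\Sigma_0$;
\item if $b$ is constant, then $l=0$ and $u$ is locally constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $u=(q,p)$ and $h=|p|$. Where $h>1$ the equation reads
$\nabla_tp=\partial_sq$, $\nabla_sp=-\partial_tq$. With $\perp$ denoting the
component orthogonal to $p$, it gives
\[
h\,\Delta h=|(\partial_sq)^\perp|^2+|(\partial_tq)^\perp|^2\ge0,
\qquad \partial_th\le|\dot b_i|<1\ \text{ on the top arcs}.
\]
The function $h-t$ is less than $1$ on the bottom arcs and at the ends. By the
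maximum principle it is at most $1$ everywhere.

(2) As $J$ is adapted, $E(u)=\int_Fu^*\Omega=\int_{\partial F}u^*\Lambda$. By (1)
the top arcs contribute at most $2|b|$ in absolute value.

(3) The real part of (2) gives $E(u)\le E_0$. A bottom arc that crosses a tube
passes through the centers of $m$ disjoint flat balls of radius $c$. By Schwarz
reflection and Lelong's inequality each contains area at least $\pi c^2/2$, so
the total would exceed $E_0$.

(4) By (2) and goodness, $E(u)=0$. The fibers are distinct, so each component of
$F$ has only one top arc and therefore has degree $1$.
\end{proof}

\subsection{Index and orientation}\label{sub:orient}

Labeled covers with $l$ branch points form a complex manifold $\mathcal H_l$ of
complex dimension $l$. Let $D_0$ be $\bar\partial$ acting on decaying functions
on $F$ that are real on the bottom arcs and imaginary on the top arcs. It is
injective by Stokes' theorem, and its index is $\chi(F)-\kappa=-l$ by
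Riemann--Roch.

Let $V\subset TX$ be the vertical bundle and $H=JV$. We orient $H$ through
$d\pi\colon H\cong TC$. Then $TX=H\otimes_\R\C$, and the top boundary condition
for the linearized operator $D_u$ is $JH$. Away from $\widetilde Z$ the plane
$T\Sigma$ is transverse to $V$, so it is a graph over $H$ and contracts linearly
to $H$. If $\gamma_u$ misses $\widetilde Z$, this deforms $D_u$ canonically,
through Fredholm operators, to an operator that commutes with the rotation of $H$
by $\pi/2$. Trivializing $u^*H$ identifies the latter with $D_0\otimes\R^2$.

Thus $\op{ind}D_u=-2l$, which remains true if $\gamma_u$ meets $\widetilde Z$, and
all moduli spaces have expected dimension $0$. The rotation makes the kernel and
cokernel of the deformed operator complex vector spaces. Together with the
complex orientation of $\mathcal H_l$, this gives each regular curve a sign
$\op{sgn}(u)$. Linear gluing commutes with the rotation, so it preserves these
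orientations.

\begin{lemma}\label{lem:flip}
The orientation is reversed when a bottom arc crosses a point of $\widetilde Z$
transversely.
\end{lemma}

\begin{proof}
The planes $T\Sigma$, $V$ and $H$ are $I$-complex lines, and the contraction takes
place in $\C P^1\setminus\{V\}$. At a simple ramification point the Gauss map
$\Sigma\to\C P^1$ passes transversely through $V$. The crossing and the
contractions before and after it therefore form a loop of oriented boundary
conditions that sweeps out $\C P^1$ once. The tautological bundle has $w_2\neq0$,
and so the determinant line is nonorientable along this loop
\cite[Lemma 11.7]{Se}.
\end{proof}

\subsection{Transversality and compactness}\label{sub:trans}

We regard $(\rho,u)$ as a curve in $B\times X$. An admissible braid is
\emph{generic} if every curve over it is regular and embedded, and $\gamma_u$
misses $\widetilde Z$.

\begin{lemma}\label{lem:generic}
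An admissible braid becomes generic after a small perturbation supported in any
given open interval $U\subset\R$. After a small perturbation, a homotopy between
generic braids has a regular $1$-dimensional moduli space. Its curves $u_r$ are
immersed, and they are embedded and miss $\widetilde Z$ except at isolated
parameters $r$, where exactly one of the following occurs, at one point:
\begin{itemize}
\item[(W1)] a bottom arc crosses $\widetilde Z$ transversely;
\item[(W2)] two bottom arcs meet for the same $s$, and their difference
$\delta(s,r)$ in a chart of $\Sigma$ has invertible derivative.
\end{itemize}
\end{lemma}

\begin{proof}
Varying $b$ on $U$ removes the boundary condition on the top arcs over $U$. An
element of the cokernel of the universal linearization solves the adjoint
equation and vanishes along these arcs. Every component of $F$ has a top arc, so
the element is zero by unique continuation. The same argument applies to sections
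required to vanish to given orders at finitely many points off the top arcs;
compare \cite[Section 3.4]{MS} and \cite{OZ}. Hence the universal moduli space is
smooth, and evaluating $u$ and $du$ at such points is a submersion.

Now apply the Sard--Smale theorem. An interior double point and an interior zero
of $du$ each impose $4$ conditions on $2$ parameters, so neither occurs in a
$1$-parameter family. Each of (W1) and (W2) imposes $2$ conditions on the one
parameter $s$.
\end{proof}

We use three general theorems on pseudoholomorphic curves.
\begin{itemize}
\item[(G1)] \emph{Compactness} \cite{Liu,Se,CHT}. Curves with fixed $l$, bounded
area, and image in a compact subset of $X$ subconverge to a nodal curve with
possibly several levels. The additional levels lie over the constant braids at
which breaking occurs.
\item[(G2)] \emph{Absence of ghosts} \cite{DW,ES2}. Suppose curves without
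constant components converge, and the nonconstant part of the limit is immersed
with at worst double points with distinct tangent lines. Then the limit has no
constant component.
\item[(G3)] \emph{Gluing} \cite{Se,FOOO,ES1}. A transversely cut out curve with
two levels, or with one boundary node, is the limit of exactly one family of
smooth curves. Determinant lines are identified by linear gluing, which at a node
requires the two values of a section to agree.
\end{itemize}

Lemma~\ref{lem:apriori} supplies the hypotheses of (G1), and it shows that the
additional levels consist of constant strips. A limit component on which $\rho$
is constant is closed, or has its boundary on $\Sigma$ or on one fiber. By
exactness $u$ is constant on it. Discarding such components and normalizing
leaves a curve over the limit braid, to which Lemma~\ref{lem:generic} applies. By
(G2), nothing was discarded.

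Consequently a generic braid has finitely many curves for each $l$. In a generic
homotopy the only degeneration is a boundary node at a point of type (W2).

\subsection{Definition of the map $\F$}

For generic $b$ the boundary $\gamma_u$ is a braid in
$\Sigma\setminus\widetilde Z$. Let $[u]$ be the matrix with this braid as its only
nonzero entry, and define
\begin{equation}\label{eq:count}
\F(b)=\sum_{u\text{ over }b}\op{sgn}(u)\,(-\hbar)^{l(u)}\,[u].
\end{equation}

\begin{proposition}\label{prop:invariance}
$\F(b)$ is invariant under homotopy through admissible braids with fixed ends. It
is the identity if $b$ is constant, and $\F(bb')=\F(b)\F(b')$ if $|b|+|b'|<\ell$.
\end{proposition}

\begin{proof}
Take a generic homotopy from $b^0$ to $b^1$. Compactify its moduli space and cut
it at the points (W1) and (W2). For each $l$ we get a compact oriented
$1$-manifold on which the weight $(-\hbar)^l[u]$ is locally constant. The signed
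sum of the weights over the boundary is therefore zero. The ends of the homotopy
contribute $\F(b^1)-\F(b^0)$. At (W1) both the orientation and $[u]$ change sign,
so the two boundary points cancel.

Consider a point (W2), at $(s,r)=(0,0)$, on a family with $l$ branch points and
oriented parameter $r$. In an oriented chart, $\delta=(s,\eta r)$ to first order,
with $\eta=\pm1$. The two strands make the twist $\sigma$ when $\eta r<0$ and
$\sigma^{-1}$ when $\eta r>0$. By \eqref{eq:skein} the two boundary points
contribute
\[
(-\hbar)^l\bigl([u_{r<0}]-[u_{r>0}]\bigr)=\eta\hbar(-\hbar)^l[u_\#],
\]
where $[u_\#]$ is the smoothing of the crossing.

By (G3) the nodal curve is also the end of one family with $l+1$ branch points
and boundary braid $[u_\#]$. The new branch value $(s_0,t_0)$ records the position
$s_0$ of the node and the gluing parameter $t_0>0$. Linear gluing preserves
complex orientations, so this family is oriented as the zero set of
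$(s_0,t_0,r)\mapsto\delta(s_0,r)$, that is, by $-\eta\,\partial_{t_0}$. Its end
$t_0=0$ contributes $\eta(-\hbar)^{l+1}[u_\#]$, which cancels the previous term.
This proves invariance.

The constant braid is handled by Lemma~\ref{lem:apriori}(4). Finally, insert a
long pause between generic braids $b$ and $b'$. By (G1)--(G3), up to any given
$l$, the curves over the result are the gluings of a curve over $b$ to one over
$b'$. Branch points add, signs multiply, and boundaries concatenate.
\end{proof}

Good configurations are dense. So every braid in $S_0$ with good ends is homotopic
to a product of admissible ones, and every homotopy can be cut into small squares
with good vertices, to which Proposition~\ref{prop:invariance} applies. Hence $\F$
extends uniquely to a multiplicative homotopy invariant of all braids with good
ends. On a product of admissible braids it counts chains of curves.

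\section{The skein relation}\label{sec:twist}

Assume $\kappa\ge2$. All half twists are conjugate, so it suffices to check
\eqref{eq:skein} for one of them.

Choose $x_1,x_2$ within $\epsilon$ of $x_0$ so that $\{x_1,\dots,x_\kappa\}$ is
good and $x_1-x_2$ has small argument. A small rotation of $z$ makes $x_1-x_2$
real and positive and preserves \eqref{eq:direction}. Let $b$ exchange $x_1$ and
$x_2$ along semicircles and fix the other points. The difference $\beta=b_1-b_2$
runs from the positive to the negative real axis through the upper half plane.
We will perturb $b_1$ and $b_2$ only where $\beta$ is not real, so this property
persists.

\subsection{Localization}

\begin{lemma}\label{lem:local}
For small $\epsilon$, each curve over $b$ consists of constant strips over
$x_3,\dots,x_\kappa$ and a two-sheeted curve in $T^*(\frac12D)$.
\end{lemma}

\begin{proof}
Extend $\gamma_u$ by segments of length $O(\epsilon)$ to a chain $\gamma$ with
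boundary over $\mathbf x_0$. Lemma~\ref{lem:apriori}(2) gives
$\per(\gamma)=E(u)+O(\epsilon)$.

Choose closed $1$-forms $\theta_k$ on $\Sigma$ that vanish near
$\pi^{-1}(\mathbf x_0)$ and form a basis of
$H^1(\Sigma,\pi^{-1}(\mathbf x_0);\R)$. Extend them to $1$-forms on $X$ that vanish
over a neighborhood of $\mathbf x_0$. Since $u$ lies in $\{|p|\le2\}$ and has area
at most $E_0$, the numbers $\int_\gamma\theta_k=\int_Fu^*d\theta_k$ are bounded
independently of $u$ and $\epsilon$. Thus $\per(\gamma)$ lies in a fixed finite
set. This set contains no positive real number, because $\mathbf x_0$ is good. For
small $\epsilon$ it follows that $\per(\gamma)=0$ and $E(u)=O(\epsilon)$.

By the monotonicity lemma \cite{Si}, a component containing the top arc of $b_1$
or $b_2$ has too little area to leave $T^*(\frac12D)$. The other components are
constant by Lemma~\ref{lem:apriori}(4).
\end{proof}

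The constant strips are regular and have sign $+1$, so we may forget them. We now
count the two-sheeted curves in $T^*D$, where $J$ is flat.

For $\tau\in[0,1]$ replace the sheets by the graphs of $\psi_j(\tau z)\,dz$. Each
bottom arc stays on one sheet. Hence the area is still $O(\epsilon)$ and the
curves stay in $T^*(\frac12D)$. A curve over the constant braid $\{x_1,x_2\}$ has
period $0$ or
\[
\pm\int_{x_2}^{x_1}(\psi_i-\psi_j)(\tau z)\,dz,\qquad i\neq j,
\]
and the latter is not real by \eqref{eq:direction}. So
Lemma~\ref{lem:apriori}(4) holds for every $\tau$, and the proof of
Proposition~\ref{prop:invariance} shows that the count does not depend on $\tau$.
We take $\tau=0$. The sheets are then planes $\{\op{Im}w=c_j\}$ in $\C^2$, and the
vectors $c_j\in\R^2$ have distinct second coordinates.

\subsection{The linear model}

Suppose a curve starts on sheet $i$ over $x_1$ and on sheet $j$ over $x_2$, and
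put $c=c_i-c_j$. It is a holomorphic map $w\colon F\to\C^2$ with
$\op{Re}w=b_1,b_2$ on the top arcs and $\op{Im}w=c_i,c_j$ on the bottom arcs. For
fixed $F$ this is an inhomogeneous linear problem for $D_0\otimes\R^2$. Every
solution lies over $\frac12D$, by the maximum principle.

\smallskip\noindent\emph{Case $l=0$.}
Here $D_0$ is invertible, so there is one curve, of sign $+1$. Its bottom arcs
move from $x_1$ to $x_2$ on sheet $i$ and from $x_2$ to $x_1$ on sheet $j$. Call
this braid $T_{ij}$. If $i\ne j$, the two sheets are disjoint disks, so
$T_{ij}T_{ji}=1$. If $i=j$, consider the difference of the $y$-coordinates of the
two strips. It is harmonic, nonnegative and not identically zero on the top, and
satisfies the Neumann condition on the bottom. It is therefore positive on the
bottom, and $T_{ii}$ is a half twist.

\smallskip\noindent\emph{Case $l\ge1$.}
The coordinate $\zeta=e^{\pi(s+it)}$ sends $B$ to the upper half plane, with the
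bottom going to $\R_{>0}$ and the top to $\R_{<0}$. Then $F$ is the curve
\[
v^2=g(\zeta)=\prod_{a=1}^l(\zeta-\zeta_a)(\zeta-\bar\zeta_a),
\]
and we let $v>0$ on the two arcs that start over $x_1$. For $0\le k<l$ the form
$\nu_k=\zeta^k\,d\zeta/(\sqrt\zeta\,v)$ is holomorphic on $F$ and decays at the
ends. The imaginary part of Cauchy's identity $\int_{\partial F}w\,\nu_k=0$ is
\begin{equation}\label{eq:moments}
\int_{-\infty}^0\beta\,\frac{\zeta^k\,d\zeta}{\sqrt{|\zeta|g}}
=c\int_0^\infty\frac{\zeta^k\,d\zeta}{\sqrt{\zeta g}}
\qquad\text{in }\R^2 .
\end{equation}
For $k=0$ this forces the second coordinate of $c$ to be positive. For $k=1$ it
forces that coordinate to be negative. So $l=1$, and exactly one of the pairs
$(i,j)$ and $(j,i)$ can contribute, with $i\ne j$.

Fix that pair. Now $\op{coker}D_0$ has dimension $1$ and is detected by $\nu_0$.
Therefore \eqref{eq:moments} with $k=0$ is necessary and sufficient for a
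solution, which is then unique. Write $\zeta_1=e^{\pi(s_0+it_0)}$ and
\[
K_{t_0}(s)=(\cosh\pi s+\cos\pi t_0)^{-1/2},\qquad M(t_0)=\int_\R K_{t_0}\,ds .
\]
The substitution $\zeta=\pm e^{\pi(s_0+s)}$ turns \eqref{eq:moments} into
$O(s_0,t_0)=0$, where
\[
O(s_0,t_0)=
\frac{\int_\R\beta(s_0+s)K_{t_0}(s)\,ds-M(1-t_0)\,c}{M(t_0)+M(1-t_0)}\in\R^2 .
\]
At a zero, $dO$ is a nonzero real multiple of the map
$T\mathcal H_1\to\op{coker}D_0\otimes\R^2$. So the signed number of curves is the
degree of $O$.

As $t_0\to1$, we have $M(t_0)\to\infty$ and $K_{t_0}/M(t_0)$ tends to the delta
function, while $M(1-t_0)$ stays bounded. Hence $O$ extends continuously to
$[-\infty,\infty]\times[0,1]$, with $O(s_0,0)=-c$ and $O(s_0,1)=\beta(s_0)$. Along
the counterclockwise boundary, $O$ runs straight from $-c$ to $\beta(+\infty)$,
backwards along $\beta$, and straight back to $-c$. Since $-c$ is in the lower half
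plane, the degree is $-1$.

For $l=1$ the top arcs are exchanged between the two ends while the bottom arcs
stay on their sheets. Each bottom arc thus ends where it began, and the boundary
braid is trivial. These curves contribute $(-1)(-\hbar)=\hbar$ times the identity
braid.

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:braid}}

We have shown that $\F(b)$ is block diagonal. For each choice of sheets over
$x_3,\dots,x_\kappa$, its blocks are the half twists $T_{ii}$ and the matrices
\[
R=\begin{pmatrix}\hbar&T_{ij}\\T_{ij}^{-1}&0\end{pmatrix}.
\]
This is the usual Hecke $R$-matrix, and its entry $\hbar$ corresponds to the
exchange term of \cite{NY}. See \cite{TY} for a related direct count in HDHF.

The half twists satisfy \eqref{eq:skein} by definition, and $R-R^{-1}=\hbar$ by
inspection. So $\F$ descends to $\BSk_\kappa(S_0)=\BSk_\kappa(S)$, which proves
Theorem~\ref{thm:braid}. For Theorem~\ref{thm:main} put
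$\F_{\op{hol}}=\F\circ\mathcal E$. This is a unital algebra map. It counts a curve
as in Theorem~\ref{thm:HTY} together with a chain of curves over its boundary
braid. \qed

\section{The role of the poles}\label{sec:poles}

In this section we drop Condition~\ref{cond:poles}. If $P=\varnothing$, then
$\Lambda|_\Sigma$ is a holomorphic form with exact real part on a compact curve,
so $\Sigma$ is the zero section. In all other cases the base has to be punctured,
as we now show for positive genus.

Modulo $\hbar$, the count of \cite{HTY2} involves only $\kappa$-tuples of
triangles. Each triangle projects to a homotopy in $C$ between an input chord and
the output path. Thus that count is \emph{graded} modulo $\hbar$: it sends a tuple
of chords to braids whose strands project to the homotopy classes of those chords.

\begin{proposition}\label{prop:closed}
If $C$ has positive genus and $P\neq\varnothing$, no unital algebra map
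$HW(\sqcup_iT^*_{q_i}C)\to\Mat(N^\kappa,\BSk_\kappa(\Sigma))$ is graded modulo
$\hbar$.
\end{proposition}

\begin{proof}
Set $\hbar=0$ and tensor with $\Q$. The map $\mathcal E$ is graded for the same
reason, so the source contains $\Q G$, where $G=\pi_1(C)^\kappa$. Let $\Sigma'$ be
a noncompact component of $\Sigma$. Its fundamental group is free, and cuts from
$\widetilde Z$ to a puncture remove the sign rule. The braids in $\Sigma'$ whose
projections do not permute $\mathbf q$ therefore span a $G$-graded matrix algebra
$A$ over $\Q[\pi_1(\Sigma')^\kappa]$, of global dimension at most $\kappa$.

A graded unital map $\Q G\to A$ makes $A$ a free $\Q G$-module on either side.
Then $M=A\otimes_{\Q G}\Q$ has projective dimension at most $\kappa$ over $\Q G$,
so $H_{2\kappa}(G;M)=0$. But Poincar\'e duality on the aspherical manifold
$C^\kappa$ identifies this group with $M^G$, which contains $1\otimes1\neq0$.
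\end{proof}

Next take $C=\mathbb P^1$ and $k=z^2+z^{-1}+(z-1)^{-1}$, and let $\Sigma$ be the
union of the graphs of $dk$ and $dk+dz$. Then $S=\C\setminus\{0,1\}$ and
$\Sigma=S\sqcup S$. Condition~\ref{cond:exact} holds and
Condition~\ref{cond:poles} fails. Here every graded unital map sends a braid,
modulo $\hbar$, to a signed sum of its lifts.

\begin{proposition}\label{prop:incomplete}
For this curve, no algebra map $\BSk_2(S)\to\Mat(4,\BSk_2(\Sigma))$ reduces modulo
$\hbar$ to the lifting of braids, with any choice of signs.
\end{proposition}

\begin{proof}
View the braid group of $S$ inside the Artin group on four strands, the first two
being the punctures. Put $\sigma=\sigma_3$, $L=\sigma_2^2$ and
$L'=\sigma_3\sigma_2\sigma_1^2\sigma_2^{-1}\sigma_3^{-1}$. The braid relations show
that $L$ commutes with $\sigma L\sigma$ and with $L'$, and that $L'$ commutes with
$\sigma L'\sigma$.

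Restrict a putative map to the lifts with one point on each sheet. Apply the
character that is trivial on the second sheet and takes the value $2$ on the loops
around $0$ and $1$ in the first. We obtain $2\times2$ matrices over $\Q[[\hbar]]$.
Modulo $\hbar$, $\sigma$ is antidiagonal, $L=\op{diag}(\pm2,\pm1)$ and
$L'=\op{diag}(\pm1,\pm2)$. After a conjugation $L$ is diagonal, and then so are
$L'$, $\sigma L\sigma$ and $\sigma L'\sigma$. The off-diagonal entries of the last
two give
\[
\sigma_{11}L_{11}+\sigma_{22}L_{22}=0=\sigma_{11}L'_{11}+\sigma_{22}L'_{22}.
\]
The determinant of this system is $\pm4\pm1$ modulo $\hbar$, so $\sigma$ is
antidiagonal. This contradicts $\sigma-\sigma^{-1}=\hbar$.
\end{proof}

\end{document}
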